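\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\slr}{{\rm SL}_2(\R)}
\newcommand{\glr}{{\rm GL}_2(\R)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{A Short Derivation of the Slope Gap Distribution on the $2n$-gon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman, McAdam, Miller-Murthy, Uyanik and Wan computed the slope gap distribution of the regular $2n$-gon for every $n\ge3$, and bounded its number of non-differentiability points above and below by linear functions of $n$. We give a short proof of their theorems. A mediant argument replaces their case analysis of saddle connections, and a single integral gives the density in closed form. Both linear bounds improve slightly, and the density is not unimodal for any $n\ge6$.
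\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge3$ and take a regular $2n$-gon with sides of length $1$, one of them horizontal. Identifying each side with the opposite one produces a translation surface $O_{2n}$. We call the images of the vertices \emph{cone points}, even when $n=3$ and they are only marked points on a torus. A \emph{saddle connection} is a straight segment that meets the cone points exactly at its ends, and its \emph{holonomy vector} is its displacement in $\R^2$.

For $k\ge1$, let $0=\xi_0^k<\xi_1^k<\cdots$ be the slopes of the holonomy vectors in the strip $(0,k]\times[0,\infty)$. The sequence of their differences has a period $N(k)$ (see Section \ref{sec:reframing}). The renormalized slope gaps, counted with multiplicity, are
\[
\mathcal G_{2n}(k)=\{k^2(\xi_i^k-\xi_{i-1}^k)\mid 1\le i\le N(k)\}.
\]
This article reproves the three theorems of Berman--McAdam--Miller-Murthy--Uyanik--Wan \cite{BMMUW} about these gaps. The first describes their limit.

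\begin{thm}\label{thm:dist}
For each $n\ge3$ there is a probability density $f$ such that, for every interval $(a,b)$,
\[
\lim_{k\to\infty}\frac{|\mathcal G_{2n}(k)\cap(a,b)|}{N(k)}=\int_a^b f(t)\,dt .
\]
It is given by the elementary formula in Proposition \ref{prop:density}, and is real analytic outside a finite set. It vanishes for $t\le\sin(\pi/n)$, and $\int_t^\infty f\sim 2\sin^2(\pi/n)\,t^{-2}$ as $t\to\infty$.
\end{thm}

It was observed in \cite{BMMUW} that $f$ need not be unimodal, with $n=7$ as an example. The formula shows that this happens for all $n\ge6$ (Corollary \ref{cor:modes}).

Slope gaps are return times of the horocycle flow to a Poincar\'e section. The central result of \cite{BMMUW} determines these return times.

\begin{thm}\label{thm:return}
The $\glr$-orbit of $O_{2n}$ contains a staircase surface $\cS$ such that the horocycle flow on $\slr\cdot\cS$ has a Poincar\'e section parametrized by the disjoint union of two triangles. The triangles divide into $n+1$ polygons in total, and on each polygon the return time is
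\[
R(x,y)=\frac{b}{x(ax+by)}
\]
for a constant vector $(a,b)$. The polygons and vectors are listed in Propositions \ref{prop:omega2} and \ref{prop:omega1}.
\end{thm}

The original proof excludes competing saddle connections according to their endpoints and the edges they cross, in five cases with more than twenty subcases. Our proof needs only one fact about a competitor: it crosses a cylinder, and the cylinders of the staircase have width at least $1$. The vectors $(a,b)$ form a chain in which neighbors have determinant $1$. The bound on widths forces a holonomy vector between two neighbors to be a combination of them with both coefficients at least $1$, and such a vector is too long to compete.

In suitable coordinates, all $n+1$ polygons belong to one family of kites. They can therefore be treated together in the proof of the third theorem.

\begin{thm}\label{thm:bounds}
For each $n\ge3$, the density $f$ satisfies
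\[
\left\lfloor\frac n4\right\rfloor-8\le\#(\text{Non-Differentiability Points})\le 2n+\left\lfloor\frac n2\right\rfloor-2 .
\]
\end{thm}

This implies the bounds $n/5-11$ and $2n+\lfloor n/2\rfloor+1$ of \cite{BMMUW}. Our upper bound equals the count obtained numerically there for each $6\le n\le11$.

No result of \cite{BMMUW} is used in the proofs. Apart from textbook facts, we rely only on the ergodicity of the horocycle flow and on Sarnak's equidistribution theorem. Neither is needed to compute the return time.

\subsection{Some History and Related Work}

Hall \cite{Hall} found the gap distribution of the Farey fractions, and Athreya--Cheung \cite{AC} recovered it from a Poincar\'e section for the horocycle flow. Athreya--Chaika--Leli\`evre \cite{ACL} carried this method over to the golden L, and Athreya \cite{Ath} gave it a general form. Uyanik--Work \cite{UW} treated the octagon and introduced, for all Veech surfaces, the triangular coordinates used here. Our passage from gaps to return times follows these papers.

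Kumanduri--Sanchez--Wang \cite{KSW} show that the distribution of every Veech surface has finitely many points of non-analyticity and a quadratic tail. Al Assal et al.\ \cite{AAA} give an algorithm for finding the vectors that determine the return time, and run it on the double heptagon.

The work closest in method to ours is that of Taha \cite{Taha} on the Hecke group $G_n$. He computes the return time from a chain of vectors on an ellipse, with consecutive determinants $1$, by way of a Stern--Brocot tree. Up to a shear, our chain is his with its two ends modified to account for a second cusp (see Remark \ref{rem:hecke}). We need no tree, because the determinant bound that he derives from it can be read off the staircase. Such a bound, with an unspecified constant, is the ``no small virtual triangles'' property studied by Smillie--Weiss \cite{SW}. The mediant argument itself is the classical one for Farey neighbors.

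From \cite{BMMUW} we take the normalization of the staircase and the plan for the lower bound, which is to separate upward jumps of $f'$ from downward ones.

\section{Preliminaries}

\subsection{Translation Surfaces and Notation}

The group $\glr$ acts on translation surfaces by acting on their defining polygons, and it acts on holonomy vectors in the same way. The \emph{Veech group} of a surface is its stabilizer in $\slr$, where cone points must go to cone points. The Veech group is discrete, and a bounded subset of the plane contains only finitely many holonomy vectors; see \cite{HS}. We write column vectors as pairs, with $e_1=(1,0)$, $e_2=(0,1)$ and $(a,b)\wedge(a',b')=ab'-a'b$.

Throughout,
\[
\theta=\frac\pi n,\qquad \lambda=2\cos\theta,\qquad \alpha=2+\lambda,\qquad s_j=\frac{\sin j\theta}{\sin\theta}.
\]
Thus $s_0=0$, $s_1=1$, $s_2=\lambda$ and $s_{n-j}=s_j$, and $s_j$ is strictly increasing for $0\le j\le n/2$. The addition formulas give
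\begin{gather}
s_{j-1}+s_{j+1}=\lambda s_j,\qquad s_j^2-s_{j-1}s_{j+1}=1,\label{eq:sines}\\
s_{i+j}=s_i\cos j\theta+s_j\cos i\theta<s_i+s_j\qquad(1\le i,j\le n-1).\label{eq:subadd}
\end{gather}

\subsection{Flat Geometry of the Staircase}

Put
\[
M=\mat{1}{-\cot(\theta/2)}{0}{1/\sin\theta},\qquad A=\mat1\alpha01,\qquad B=\mat1011 .
\]
Let $\cS=M\cdot O_{2n}$, let $\Gamma$ be its Veech group, and let $\Lambda$ be its set of holonomy vectors. Define $d_{2i}=s_i$ and $d_{2i+1}=s_i+s_{i+1}$.

\begin{prop}\label{prop:stairs}
The surface $\cS$ is a staircase of rectangles $Q_1,\dots,Q_{n-1}$, where $Q_k$ has sides $d_k$ and $d_{k+1}$ and the corners are the cone points. Moreover:
\begin{enumerate}
\item $e_1,e_2\in\Lambda$, and each nonzero coordinate of a vector in $\Lambda$ has absolute value at least $1$;
\item $\Gamma$ is a lattice containing $-I$, $A$ and $B$;
\item the orbits $\Gamma e_1$ and $\Gamma e_2$ are disjoint.
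\end{enumerate}
\end{prop}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \a in {0,36,...,324} {\draw[thick] (\a:1.7)--({\a+36}:1.7);}
\draw (252:1.7)--(324:1.7)--(216:1.7)--(0:1.7)--(180:1.7)--(36:1.7)--(144:1.7)--(72:1.7);
\foreach \a/\k in {288/0,252/1,324/2,216/3,0/4,180/5,36/6,144/7,72/8,108/9} {\node at (\a:2.02) {$z_{\k}$};}
\begin{scope}[shift={(3.6,-1.3)}]
\draw (0,0) rectangle (1,1);
\draw (1,0) rectangle (3.618,1);
\draw (1,1) rectangle (3.618,2.618);
\draw (3.618,1) rectangle (6.854,2.618);
\node at (0.5,0.5) {$Q_1$};
\node at (2.3,0.5) {$Q_2$};
\node at (2.3,1.8) {$Q_3$};
\node at (5.2,1.8) {$Q_4$};
\end{scope}
\end{tikzpicture}
\caption{The zigzag in $O_{10}$ and the resulting staircase.}
\label{fig:stairs}
\end{figure}

\begin{proof}
Label the vertices $z_0,z_2,\dots,z_{2n-2}$ going up the right half of the polygon, and $z_1,z_3,\dots,z_{2n-1}$ going up the left half (Figure \ref{fig:stairs}). The chord $c_k=z_{k-1}z_k$ has length $\sin(k\theta/2)/\sin(\theta/2)$. It is horizontal for odd $k$ and has direction $\theta/2$ for even $k$. So $Mc_k$ is horizontal or vertical accordingly, and has length $d_k$.

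The chords cut the polygon into triangles $\Delta_k=z_{k-1}z_kz_{k+1}$. The half-turn of the polygon exchanges $\Delta_k$ with $\Delta_{2n-1-k}$, so the side identifications glue these two triangles into a parallelogram. Its image under $M$ is $Q_k$.

For $2\le k\le n-1$, the rectangles $Q_{k-1}$ and $Q_k$ are joined along $Mc_k$ and $Mc_{2n-k}$. They form a cylinder $Z_k$ of width $d_k$ and circumference $d_{k-1}+d_{k+1}$. The unit square $Q_1$ closes up into a cylinder $Z_1$ obeying the same formulas. The rectangle $Q_{n-1}$ closes up along $Mc_n$ into a cylinder $Z_n$ of width $d_n$ and circumference $d_{n-1}=\frac12(d_{n-1}+d_{n+1})$. The $Z_k$ with $k$ even are the horizontal cylinders of $\cS$, and by \eqref{eq:sines} their ratio of circumference to width is $\alpha$ or $\alpha/2$. Those with $k$ odd are the vertical cylinders, and their ratio is $1$ or $1/2$.

(1) The sides of $Q_1$ give $e_1$ and $e_2$. A saddle connection that is not horizontal crosses some horizontal cylinder completely, and every width $d_k$ is at least $1$. The same holds with ``vertical'' in place of ``horizontal''.

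(2) This is Veech's argument \cite{Veech}. The half-turn gives $-I$. The matrix $A$ acts as one or two full Dehn twists on each horizontal cylinder, and $B$ does so on each vertical cylinder. In the upper half-plane, the geodesics $\operatorname{Re}z=0$, $\operatorname{Re}z=\alpha/2$ and $|z-1|=1$ bound a triangle with angles $0,0,\pi/n$. The maps $A$ and $B$ generate the orientation-preserving subgroup of its reflection group. Hence the discrete group $\Gamma$ has finite covolume.

(3) A core curve of $Z_1$ has holonomy $e_2$. No core curve has holonomy $e_1$, since the horizontal circumferences are at least $\alpha/2>1$.
\end{proof}

Write $\Lambda^*=\Gamma e_1\cup\Gamma e_2\subset\Lambda$.

\begin{lem}\label{lem:mediant}
Let $u,u'\in\Lambda^*$ and $v\in\Lambda$.
\begin{enumerate}
\item Either $|u\wedge v|\ge1$, or $v=cu$ with $|c|\ge1$.
\item If $u\wedge u'=1$ and $v=cu+c'u'$ with $c,c'>0$, then $c,c'\ge1$.
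\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) is $\Gamma$-invariant, and for $u=e_1$ or $e_2$ it is Proposition \ref{prop:stairs}(1). It implies (2), because $c=v\wedge u'$ and $c'=u\wedge v$.
\end{proof}

The lemma holds equally for $g\Lambda^*\subset g\Lambda$ with $g\in\slr$. It also shows that two vectors of $\Lambda^*$ on the same ray are equal.

\section{From Slope Gaps to Return Times}

\subsection{The Horocycle Flow}\label{sec:reframing}

Let
\[
h_r=\mat10{-r}1,\qquad g_k=\mat{1/k}00k,\qquad
\Omega=\{g\Gamma\mid g\Lambda\text{ meets }(0,1]\times\{0\}\}\subset\slr/\Gamma .
\]
We identify $\slr/\Gamma$ with $\slr\cdot\cS$, and write $R$ for the first return time of the flow $h_r$ to $\Omega$. Since $h_r$ subtracts $r$ from slopes, $h_rg\Gamma\in\Omega$ exactly when $r$ is the slope of a vector of $g\Lambda$ with first coordinate in $(0,1]$.

The Veech group of $O_{2n}$ contains the rotation by $\theta$. It also contains the unipotent elements $M^{-1}AM$ and $M^{-1}BM$, which fix the directions $0$ and $\theta/2$. The vertical direction $n\theta/2$ differs from one of these by a multiple of $\theta$, so the group contains some $h_T$ with $T>0$. The slopes $\xi_i^k$ therefore repeat modulo $T$, and we let $N(k)$ be the number of them in $[0,T)$.

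Now write $M^{-1}=cg$ with $c=\sqrt{\sin\theta}$ and $g\in\slr$. The matrix $c^{-1}g_{k/c}$ takes $O_{2n}$ to $g_{k/c}\,g\cS$, takes the strip of width $k$ to the strip of width $1$, and multiplies slopes by $k^2/\sin\theta$. Hence the horocycle through $g_{k/c}\,g\Gamma$ is closed, its length is proportional to $k^2$, and
\begin{equation}\label{eq:gaps}
\mathcal G_{2n}(k)=\{\sin\theta\cdot R(\omega_i)\mid 1\le i\le N(k)\},
\end{equation}
where the $\omega_i$ are its visits to $\Omega$ during a period.

\subsection{Coordinates on the Poincar\'e Section}

Let
\[
M_{x,y}=\mat xy0{1/x},\qquad C_1=I,\qquad C_2=\mat01{-1}0,
\]
so that $C_ie_i=e_1$. The two triangles are
\[
\Omega_1=\{(x,y)\mid 0<x\le1,\ 1-\alpha x<y\le1\},\qquad
\Omega_2=\{(x,y)\mid 0<x\le1,\ 1-x<y\le1\}.
\]

\begin{prop}\label{prop:section}
Sending $(x,y)\in\Omega_i$ to $M_{x,y}C_i\Gamma$ defines a bijection $\Omega_1\sqcup\Omega_2\to\Omega$, and $R\ge1$ on $\Omega$. Almost every horocycle orbit meets $\Omega$, so $\Omega$ is a Poincar\'e section.
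\end{prop}

We first compute the return time of the points $M_{x,y}C_i\Gamma$. The proposition is deduced from that computation at the end of the section.

\subsection{Return Time Computations}

Fix $(x,y)\in\Omega_i$. For $v=(a,b)$ put $L(v)=ax+by$, so that $M_{x,y}v=(L(v),b/x)$. Call $v\in C_i\Lambda$ a \emph{candidate} if $b>0$ and $0<L(v)\le1$. As in \cite{KSW}, a candidate \emph{wins} if its image has the least slope among all candidates. Since $M_{x,y}$ preserves orientation, this means that it has the least argument in $(0,\pi)$. If $(a,b)$ wins, then
\begin{equation}\label{eq:R}
R(x,y)=\frac b{x(ax+by)}\ge1,
\end{equation}
where the inequality holds because $b\ge1$.

\begin{lem}\label{lem:chain}
Let $w_0,\dots,w_m\in C_i\Lambda^*$ have positive second coordinates, and put $w_{-1}=e_1$. Suppose that $w_{l-1}\wedge w_l=1$ for $0\le l\le m$ and that $L(w_0)>1\ge L(w_m)$. If $j\ge1$ is the least positive index with $L(w_j)\le1$, then $w_j$ wins.
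\end{lem}

\begin{proof}
For $l\ge0$ let $b_l\ge1$ be the second coordinate of $w_l$. From $w_{j-1}\wedge w_j=1$ we get
\[
b_{j-1}L(w_j)=b_jL(w_{j-1})-x>0,
\]
so $w_j$ is a candidate. Thus $L$ is positive on $w_{-1}$ and $w_j$, and exceeds $1$ on $w_0,\dots,w_{j-1}$.

Let $v\in C_i\Lambda$ have argument strictly between $0$ and $\arg w_j$. If $v$ is on the ray of some $w_l$ with $0\le l<j$, then $L(v)\ge L(w_l)>1$ by Lemma \ref{lem:mediant}(1). Otherwise $v$ lies strictly between $w_{l-1}$ and $w_l$ for some $0\le l\le j$, and Lemma \ref{lem:mediant}(2) gives $L(v)\ge L(w_{l-1})+L(w_l)>1$. So $v$ is not a candidate.
\end{proof}

It remains to write down a chain for each triangle.

\begin{prop}\label{prop:omega2}
The vector $(0,1)$ wins on all of $\Omega_2$, where therefore $R(x,y)=1/(xy)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:chain} to the two vectors $(1,1)=-C_2B^{-1}e_1$ and $(0,1)=-C_2e_1$.
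\end{proof}

For $\Omega_1$, let $u_j=(s_j+s_{j+1},s_j)$, and from now on set
\[
w_0=(\alpha,1),\qquad w_j=u_j\quad(1\le j\le n-1),\qquad w_n=(0,1).
\]
Note that $u_0=e_1$, $w_1=(\alpha-1,1)$ and $w_{n-1}=(1,1)$. Each coordinate of $u_j$ has the form $c\sin(j\theta+\varphi)$, so the addition formulas give
\begin{equation}\label{eq:three}
s_{l-k}\,u_i=s_{l-i}\,u_k+s_{i-k}\,u_l .
\end{equation}

\begin{prop}\label{prop:omega1}
The triangle $\Omega_1$ is partitioned by the polygons
\begin{align*}
D_1&=\{(x,y)\in\Omega_1\mid L(w_1)\le1\},\\
D_j&=\{(x,y)\in\Omega_1\mid L(w_1)>1,\ L(w_{j-1})>1,\ L(w_j)\le1\}\qquad(2\le j\le n-1),\\
D_n&=\{(x,y)\in\Omega_1\mid x+y>1\},
\end{align*}
and $w_j$ wins on $D_j$. Hence $R(x,y)=1/(xy)$ on $D_n$, and for $j<n$,
\[
R(x,y)=\frac{s_j}{x\bigl((s_j+s_{j+1})x+s_jy\bigr)}\quad\text{on }D_j .
\]
\end{prop}

\begin{proof}
By \eqref{eq:sines}, the matrix
\[
-AB^{-1}=\mat{\alpha-1}{-\alpha}{1}{-1}\in\Gamma
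\]
sends $u_j$ to $u_{j+1}$. So $w_1,\dots,w_{n-1}\in\Gamma e_1$, while $w_0=Ae_2$ and $w_n=e_2$. We have $u_{j-1}\wedge u_j=1$ by \eqref{eq:sines}, and $e_1\wedge w_0=w_0\wedge w_1=w_{n-1}\wedge w_n=1$ by inspection. The inequalities $L(w_0)>1\ge L(w_n)$ are part of the definition of $\Omega_1$. By Lemma \ref{lem:chain}, the first $w_j$ with $L(w_j)\le1$ wins.

If this first index is $j$, then clearly $(x,y)\in D_j$. Conversely, let $(x,y)\in D_j$. We must check that $L(w_i)>1$ for $1\le i<j$. For $j=n$ this holds because $x,y>0$ and both coordinates of $w_i$ are at least $1$. For $j<n$ only the indices $1<i<j-1$ need checking, and \eqref{eq:three} and \eqref{eq:subadd} give
\[
s_{j-2}L(w_i)=s_{j-1-i}L(w_1)+s_{i-1}L(w_{j-1})>s_{j-1-i}+s_{i-1}>s_{j-2}.\qedhere
\]
\end{proof}

In the notation of \cite{BMMUW}, the side lengths are $h_i=s_i+s_{i+1}$ and $v_i=s_{i+1}$, and the regions are $P_i=D_{n+1-i}$. So this is exactly the partition found there.

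\begin{proof}[Proof of Proposition \ref{prop:section}]
Define $\Omega^*\subset\Omega$ by using $\Lambda^*$ in place of $\Lambda$. If $\gamma\in\Gamma$ and $g\gamma e_i=(x,0)$ with $0<x\le1$, then $g\gamma=M_{x,y}C_i$ for some $y$. Right multiplication by $A$ (if $i=1$) or by $B^{-1}$ (if $i=2$) adds $\alpha x$ or $x$ to $y$. Hence $\Omega^*$ is the image of the two triangles.

\emph{Surjectivity.} By Lemma \ref{lem:mediant}(1), the equality $\Omega^*=\Omega$ follows if each $v=(a,b)\in\Lambda$ is parallel to a vector of $\Lambda^*$. This is clear if $a=0$. Otherwise, after applying some $\pm B^m$, we may assume $a\ge1$ and $b>0$. The orbit $h_rg_a\Gamma$ starts in $\Omega^*$, because $g_ae_1=(1/a,0)$. It is in $\Omega$ at time $ab$, when $v$ becomes horizontal. All our winners lie in $C_i\Lambda^*$, so a point of $\Omega^*$ first returns to $\Omega$ inside $\Omega^*$, after a time at least $1$. By induction the orbit is in $\Omega^*$ at time $ab$. So a vector of $\Lambda^*$ becomes horizontal together with $v$.

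\emph{Injectivity.} Suppose $M_{x,y}C_i\gamma=M_{x',y'}C_{i'}$ with $\gamma\in\Gamma$. Then $\gamma e_{i'}=(x'/x)e_i$. So $x=x'$, and $i=i'$ by Proposition \ref{prop:stairs}(3). It follows that $C_i\gamma C_i^{-1}$ sends $e_2$ to $(\sigma,1)$, where $\sigma=(y'-y)/x$. Suppose, by symmetry, that $\sigma>0$. If $i=2$ then $\sigma<1$, contrary to Proposition \ref{prop:stairs}(1). If $i=1$ then $\sigma<\alpha$, so $\gamma e_2$ lies strictly between $w_0$ and $w_n$. Its second coordinate is less than $2$, so by Lemma \ref{lem:mediant} it is one of $w_1,\dots,w_{n-1}\in\Gamma e_1$. This contradicts Proposition \ref{prop:stairs}(3).

Now $R\ge1$ on $\Omega$ by \eqref{eq:R}. The set $\bigcup_r h_r\Omega$ is invariant and has nonempty interior. It has full measure because the horocycle flow on the quotient of $\slr$ by a lattice is ergodic \cite{Moore}.
\end{proof}

Propositions \ref{prop:stairs}, \ref{prop:section}, \ref{prop:omega2} and \ref{prop:omega1} together prove Theorem \ref{thm:return}.

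\section{The Slope Gap Distribution}

We use the following equidistribution theorem.

\begin{thm}[Sarnak \cite{Sarnak}]\label{thm:sarnak}
Let $\Gamma\subset\slr$ be a lattice containing $-I$. The uniform probability measures on closed horocycles in $\slr/\Gamma$ converge weakly to the Haar probability measure as their lengths tend to infinity.
\end{thm}

\begin{cor}\label{cor:limit}
As $k\to\infty$, the proportion of $\mathcal G_{2n}(k)$ in $(a,b)$ tends to the proportion of the area of $\Omega_1\sqcup\Omega_2$ on which $a<R\sin\theta<b$.
\end{cor}

\begin{proof}
The map $\Phi(x,y,r)=h_rM_{x,y}C_i\Gamma$ is a local diffeomorphism, and it pulls Haar measure back to $\kappa\,dx\,dy\,dr$ for a constant $\kappa>0$ independent of $i$. By Proposition \ref{prop:section} it is injective on $(\Omega_1\sqcup\Omega_2)\times[0,1)$.

Let $E\subset\Omega_1\sqcup\Omega_2$ have boundary of area zero. Then $\Phi(E\times[0,1))$ has boundary of measure zero. Indeed, letting $x\to0$ produces no boundary points, since the surfaces acquire arbitrarily short saddle connections and leave every compact set. The time that a closed horocycle spends in $\Phi(E\times[0,1))$ equals its number of visits to $E$. By Theorem \ref{thm:sarnak}, the number of visits per unit length therefore tends to $\kappa\operatorname{area}(E)$.

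Apply this to the whole section and to $\{a<R\sin\theta<b\}$, whose boundary lies in finitely many lines and hyperbolas. Taking the ratio and using \eqref{eq:gaps} gives the claim.
\end{proof}

To compute these areas, let $\mathcal P$ be the list of $n+1$ pairs
\[
(p,q)=(1,1),\ (1,1),\ (1,1),\ (s_1,s_2),\ (s_2,s_3),\ \dots,\ (s_{n-2},s_{n-1}).
\]
Each pair has $p,q\ge1$ and, by \eqref{eq:subadd}, $q<p+1$. Define
\[
\tau=\tau(p,q)=\frac{pq}{\max_{0\le x\le1}x(q-x)}=
\begin{cases}4p/q,&q\le2,\\ pq/(q-1),&q\ge2.\end{cases}
\]
We have $\tau>q$, because $x(q-x)<x(p+1-x)\le p$ on $(0,1]$. For $t\ge\tau$ let
\[
x_\pm=\frac q2\left(1\pm\sqrt{1-\frac{4p}{qt}}\right)
\]
be the roots of $x(q-x)=pq/t$. With $\log^+=\max(0,\log)$, put
\begin{equation}\label{eq:G}
G_{p,q}(t)=\begin{cases}
\log^+(t/q),&0<t<\tau,\\[2pt]
\log^+(px_-/x_+)+2\log^+(1/x_+),&t\ge\tau .
\end{cases}
\end{equation}

\begin{prop}\label{prop:density}
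The limit in Corollary \ref{cor:limit} has density $f(t)=F(t/\sin\theta)/\sin\theta$, where $F(t)=0$ for $t\le0$ and
\[
F(t)=\frac{2}{(3+\lambda)\,t^2}\sum_{(p,q)\in\mathcal P}G_{p,q}(t)\qquad(t>0).
\]
\end{prop}

\begin{proof}
On each of the $n+1$ polygons we use the coordinates $(x,z)$, where $z$ is the value of $L$ on the winner. These play the role of two consecutive Farey denominators. We claim that the polygons become the kites
\[
K(p,q)=\{(x,z)\mid x\le1,\ z\le1,\ px+z>q,\ x+pz>q\},\qquad(p,q)\in\mathcal P,
\]
with return time $q/(xz)$ and area element $dx\,dz/q$.

The polygons $\Omega_2$ and $D_n$ already equal the triangle $K(1,1)$. The polygon $D_1$ also becomes $K(1,1)$, since there $L(w_0)=x+z$ and $y\le z$. For $2\le j\le n-1$, take $(p,q)=(s_{j-1},s_j)$. Then \eqref{eq:three} with $(k,l)=(0,j)$ gives
\[
qL(w_1)=px+z,\qquad qL(w_{j-1})=x+pz,
\]
so $D_j$ maps into $K(p,q)$. It maps onto $K(p,q)$, because the inequalities of the kite imply those of $\Omega_1$: they give $x>0$, $L(w_0)=L(w_1)+x>1$ and $qy\le z\le1$. This proves the claim.

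The kite and the return time are symmetric in $x$ and $z$, so we integrate over the half $z\le x$ and double the result. Since $p\ge1$, this half is given by $z\le x\le1$ and $x+pz>q$. Substitute $z=q/(xt)$, so that $t$ is the return time. The area element becomes $dx\,dt/(xt^2)$, and the half-kite becomes
\[
\sqrt{q/t}\le x\le1,\qquad x(q-x)<pq/t .
\]
For $t<\tau$ the second condition is automatic. For $t\ge\tau$ we have $x_-\le1$ and $x_+\ge\sqrt{pq/t}\ge\sqrt{q/t}$. So $x$ then ranges over $[\sqrt{q/t},x_-)\cup(x_+,1]$, where either interval may be empty. In both cases $2\int dx/x=G_{p,q}(t)$, using $tx_-^2/q=px_-/x_+$. Finally, divide by the total area $(\alpha+1)/2=(3+\lambda)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
The limit exists by Corollary \ref{cor:limit} and Proposition \ref{prop:density}. By \eqref{eq:G}, the function $G_{p,q}$ is analytic except possibly at $q$, at $\tau$, and where $px_-=x_+$ or $x_+=1$. Since $x_-+x_+=q$ and $x_-x_+=pq/t$, these points are among
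\begin{equation}\label{eq:breaks}
q,\qquad \frac{(1+p)^2}q,\qquad \frac{pq}{q-1}\ \ (\text{if }q>1),\qquad \frac{4p}q\ \ (\text{if }q<2).
\end{equation}
Every $G_{p,q}$ vanishes for $t\le1$, and hence so does $F$.

As $t\to\infty$ we have $x_-\sim p/t$ and $x_+=q-x_-$. So $G_{p,q}$ is eventually zero if $q>1$, and $G_{p,1}(t)\sim2p/t$. The pairs with $q=1$ are $(\lambda,1)$ and the three initial copies of $(1,1)$. Hence $F(t)\sim4/t^3$, which gives the stated tail.
\end{proof}

\begin{cor}\label{cor:modes}
For $n\ge6$ the density $f$ is not unimodal.
\end{cor}

\begin{proof}
Four pairs have $q=1$ and $\tau\ge4$, two have $q=\lambda$, and the rest have $q>\lambda$. So on some interval $[1,\lambda+\varepsilon]$, the function $F$ is a positive multiple of $t^{-2}\bigl(4\log t+2\log^+(t/\lambda)\bigr)$. Its left and right derivatives at $\lambda$ have the signs of $4-8\log\lambda$ and $6-8\log\lambda$. Since $\sqrt3\le\lambda<2$, the first is negative and the second is positive.
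\end{proof}

\begin{rem}\label{rem:hecke}
In the coordinates $(x,x+y)$, the polygons $D_2,\dots,D_{n-1}$ and their return times are those of Taha's $G_n$-Farey triangle \cite[Theorem 2.2]{Taha}. Each of the other three polygons is a copy of the classical Farey triangle. Thus $F$ is a mixture of Hall's distribution and the gap distribution of $G_n$, with weights $3/(3+\lambda)$ and $\lambda/(3+\lambda)$.
\end{rem}

\section{Counting the Non-Differentiability Points}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
By Proposition \ref{prop:density}, it suffices to count the points at which $G=\sum_{\mathcal P}G_{p,q}$ is not differentiable.

\medskip
\textbf{Upper Bound.} We count the values in \eqref{eq:breaks}. The first expression takes $\lfloor n/2\rfloor$ values. The second takes at most $n-1$, one for each distinct pair. The third takes at most $n-3$, one for each pair $(s_{j-1},s_j)$ with $2\le j\le n-2$. The fourth equals the second when $p=1$. It does not occur for $3\le j\le n-3$, since then $n\ge6$ and $s_j\ge s_3=\lambda^2-1\ge2$. So it adds at most two values, from $j=n-2$ and $j=n-1$. The total is at most $2n+\lfloor n/2\rfloor-2$.

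\medskip
\textbf{Lower Bound.} Let $m=\lfloor n/4\rfloor$. We may assume $n\ge36$, as otherwise $m-8\le0$. We show that $G$ is differentiable at no more than eight of the points $s_1<\dots<s_m$.

Suppose that $s_i$ differs from $\tau(p,q)$ for every pair in $\mathcal P$. Near $s_i$, formula \eqref{eq:G} writes $G$ as a sum of terms $\max(0,\phi)$ with $\phi$ analytic. The right derivative of such a term is at least its left derivative. The inequality is strict for the term $\log^+(t/q)$ of a pair with $q=s_i$. So $G$ is not differentiable at $s_i$.

Apart from the pairs $(p,q)=(s_{j-1},s_j)$ with $3\le j\le n-7$, there are only eight distinct pairs in $\mathcal P$. It is therefore enough to show that $\tau\ne s_i$ whenever $3\le j\le n-7$ and $i\le m$. For these $j$ we have $q\ge2$ and $\tau=pq/(q-1)$. We will use the estimate
\begin{equation}\label{eq:steps}
0.7<s_{k+1}-s_k=\frac{\cos((k+\frac12)\theta)}{\cos(\theta/2)}<1\qquad(1\le k<m),
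\end{equation}
which holds because $(k+\frac12)\theta<\pi/4$. Suppose that $\tau=s_i$. Then $s_j=q<s_i$, so $j<i$ or $n-j<i$.

If $j<i$, then \eqref{eq:steps} gives $s_i-s_j>0.7$, but it also gives
\[
s_i-s_j=\tau-q=\frac q{q-1}\bigl(1-(q-p)\bigr)<2\cdot0.3 .
\]

If $l=n-j<i$, then $q=s_l$ and $p=s_{l+1}$, so $q<p<q+1$. Since $l\ge7$ and $6\theta\le\pi/6$,
\[
q\ge s_7=1+2\cos2\theta+2\cos4\theta+2\cos6\theta>6 .
\]
Hence $s_i-s_{l+1}=\tau-p=p/(q-1)$ lies strictly between $1$ and $1.4$. But by \eqref{eq:steps}, this difference is less than $1$ if $i\le l+2$, and greater than $1.4$ if $i\ge l+3$.

Both cases are impossible, so $G$ has at least $m-8$ non-differentiability points.
\end{proof}

\end{document}
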